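\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\bt}{\mathbb T}
\newcommand{\hx}{{\mathfrak b}}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ch}{\mathcal H}
\newcommand{\ci}{\mathcal I}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\cu}{\mathcal U}
\newcommand{\ce}{\mathcal E}
\newcommand{\tcb}{\breve{\mathcal B}}
\newcommand{\sH}{\mathsf H}
\newcommand{\cc}{\mathsf c}
\newcommand{\se}{\mathsf e}
\newcommand{\sv}{\mathsf v}
\newcommand{\sR}{\mathsf R}
\newcommand{\ff}{\mathbf f}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\cd}{\vartheta}
\newcommand{\xt}{X^{(T)}}
\newcommand{\Ht}{H^{(T)}}
\newcommand{\tmin}{\check T}
\newcommand{\U}{\mathrm U(1)}
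\newcommand{\ur}{\mathrm U(1)^{r_0}}
\newcommand{\hol}{\mathrm{Hol}}
\newcommand{\inv}{^{-1}}

\begin{document}

\title{Gluing monopoles along arbitrary critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a gluing theorem for monopoles in which neither the critical points
nor the monopoles satisfy any transversality condition. Fr\o yshov's
ungluing map identifies the glued moduli space with a finite-dimensional
model, in which the two sides of each neck are matched by a centre manifold
flow up to an exponentially small error. For almost every perturbation the
error can be discarded, at all comparable neck lengths outside a set of
finite measure.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we remove the transversality hypotheses from the gluing theorem
of Fr\o yshov~\cite{Fr2} (see also \cite{Fr3}). That theorem concerns a
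precompact family $G$ of regular monopoles with non-degenerate limits over a
$4$--manifold with tubular ends. Under a cohomological assumption, it says
that an explicit \emph{ungluing map}, made from restriction to a compact set
and holonomy along the necks, maps the nearby monopoles over the glued
manifold diffeomorphically onto $G\times\ur$. Here the limits will be
arbitrary critical points of the Chern--Simons--Dirac functional. The
monopoles may be reducible, obstructed and slowly decaying, and no
cohomological assumption is made.

Gluing theory goes back to Taubes~\cite{Ta}; for its use in Floer theory see
Donaldson~\cite{D2}. The general gluing theorems for monopoles known to us
all restrict the critical set. Kronheimer--Mrowka~\cite{KM} perturb it to be
non-degenerate after blowing up, and Lin~\cite{Lin} extends their theory to
Morse--Bott singularities. Nicolaescu~\cite{Ni}, who also treats
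obstructions, and Safari~\cite{Sa} work with smooth critical manifolds. The
degenerate point of the flat $3$--torus appears in
Morgan--Mrowka--Szab\'o~\cite{MMS}; Ma~\cite{Ma} glues along this torus after
arranging that the point is avoided. Lee~\cite{Lee} glues along birth--death
points in symplectic Floer theory.

For instantons, Morgan--Mrowka--Ruberman~\cite{MMR} introduced centre
manifolds and thickened moduli spaces to deal with degenerate limits, and
Duncan--Hambleton~\cite{DH} extend Taubes' construction to these spaces.
The closest earlier work is that of Morgan--Mrowka~\cite{MM} on gluing
instantons along degenerate limits. We know this unpublished paper only
through \cite{Fr2,Sa}, and claim no credit for the idea of gluing by way of
centre manifolds.

When a limit is degenerate, having the same limit on both sides is no longer
the right matching condition. Each end determines a point $\cc^\pm$ of a
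centre manifold, and the flow on that manifold must carry $\cc^+$ to $\cc^-$
in the time allowed by the neck. Theorem~\ref{thm:main} says that the
ungluing map is a homeomorphism onto the set defined by this condition and an
obstruction equation, up to errors which are $O(e^{-\lambda\ell})$ together
with any prescribed number of derivatives. Here $\ell$ is the length of the
shortest neck, and $\lambda$ is any number below the spectral gap.
Derivatives in the neck lengths are included, as they are for holomorphic
curves in Fukaya--Oh--Ohta--Ono~\cite{FOOO}. In the regular, non-degenerate
case there are no equations, and one recovers Fr\o yshov's conclusion.

One would like to discard the errors. The difficulty is that the matching
condition varies with the neck length and need not stay uniformly transverse.
Theorem~\ref{thm:generic} shows that, for almost every perturbation, the
glued moduli space is nevertheless diffeomorphic to the error-free model at
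all comparable neck lengths outside a set of finite measure. We know of no
earlier result of this kind for monopoles or instantons. No large neck length
is exceptional if the moduli spaces are compared as families, or if the limits
are Morse--Bott or have one of the two simplest degeneracies. We have not
been able to decide whether the exceptional set is always bounded. This
question resembles the non-oscillation conjecture for analytic gradient
flows, which is open (see \cite{DJK}).

The proof cuts the glued manifold into a fixed compact piece and the necks,
as in \cite[Chapter~V]{KM}. On a neck we solve a boundary value problem of
Shilnikov's type~\cite{Sh}, and the \L ojasiewicz--Simon
inequality~\cite{Lo,Si} shows that this accounts for all nearby monopoles.
The errors are removed by means of Yomdin's quantitative Sard
theorem~\cite{Yo}, somewhat as in Donaldson~\cite{D1}. Orientations are not
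discussed.

\section{The gluing theorem}

\subsection{Statement of theorem}

We use the geometric set-up of \cite[Subsection~1.4]{Fr1}. Thus $X$ is a
Riemannian spin$^c$ $4$--manifold with tubular ends $\R_+\times(\pm Y_j)$,
$1\le j\le r$, and $\R_+\times Y'_j$, $1\le j\le r'$, where the $Y_j,Y'_j$
are closed and connected. Each component of $X$ has an end of the first kind.
Truncating all ends at time $t$ gives the compact manifold $X_{:t}$. Joining
the ends $\pm Y_j$ into necks $[-T_j,T_j]\times Y_j$ gives $\xt$. Set
$\tmin=\min_jT_j$.

Configurations $S=(A,\Phi)$ are locally of class $L^2_5$, and gauge
transformations of class $L^2_6$. A monopole is a zero of the Seiberg--Witten
map $\Theta$, in which we allow two perturbations. One is a smooth $2$--form
which on each end is pulled back from a closed form, the same for $Y_j$ and
$-Y_j$. The other, as in \cite[Subsection~5.1]{Fr2}, is a smooth gauge
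equivariant map $\fo$ with compact derivative from configurations over
$X_{:0}$ to $L^2_4$ sections supported in $X_{:0}$. Over necks and ends,
monopoles are then gradient lines of a Chern--Simons--Dirac functional $\cd$.

Fix \emph{arbitrary} smooth critical points $\al_j$ over $Y_j$ and $\al'_j$
over $Y'_j$, numbered so that $\al_j$ is reducible exactly for $j\le r_0$.
A monopole has limit $\al$ on an end if its slices $S_t$ converge to $\al$
modulo null-homotopic gauge transformations.

The gluing parameters are read off as in \cite{Fr2}. For $j\le r_0$ choose
$y_j\in Y_j$ and paths $\gamma_j^\pm$ which start at points $o_j^\pm$, run
inside $X_{:0}$, and then follow the ray over $y_j$ in the end $\pm Y_j$.
They join to a path $\gamma_j$ from $o_j^+$ to $o_j^-$ in $\xt$. Fix a
connection $A_o$ which agrees on the ends with those of the limits. By the
holonomy of $A$ along a path we mean $\exp(-\int(A-A_o))$, and
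$\hol(A)\in\ur$ lists the holonomies along the $\gamma_j$. If $z\in\ur$ we
set $z_j=1$ for $j>r_0$.

Let $\hx$ be the set of points $o_j^\pm$, and $\bt=\mathrm{Map}(\hx,\U)$.
Let $M_\hx$ and $M_\hx^{(T)}$ be the spaces of monopoles over $X$ and $\xt$
with the chosen limits, modulo gauge transformations which equal $1$ on $\hx$
and are null-homotopic on the ends. They carry the topology of convergence on
compact sets. For compact $K\subset X$ of codimension~$0$ containing $\hx$,
let $\tcb(K)$ be the space of configurations over $K$ modulo the restrictions
of such gauge transformations of $\xt$, $\tmin\gg0$. The part $\tcb^*(K)$
where this group acts freely is a Hilbert manifold. The words invariant and
equivariant refer to $\bt$ unless another group is named.

For a configuration $S$ with spinor $\Phi$ write
$\ci_S\beta=(-d\beta,\beta\Phi)$. Given a critical point $\al$, let $\sH$ be
the Hessian of $\cd$ on the slice $\ker\ci_\al^*$, and $W=\ker\sH$. The
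stabilizer $\Gamma$ of $\al$, which is $\U$ or trivial, acts on $W$. A
\emph{centre flow} at $\al$ is a $\Gamma$--equivariant flow $\phi^t$ on $W$
which near $0$ is the projection to $W$ of the gradient flow on a local
centre manifold in the slice; it is constructed in
Subsection~\ref{ss:neck}. We write $W_j,W'_j$ for the kernels at
$\al_j,\al'_j$. Let $\lambda_0$ be the least absolute value of a non-zero
eigenvalue of the Hessians at $\al_1,\dots,\al_r$.

\begin{thm}\label{thm:main}
Let $\Omega\subset M_\hx$ be compact and invariant, $k\ge3$, and
$0<\lambda<\lambda_0$. There are centre flows $\phi_j,\phi'_j$ such that for
every sufficiently large $\tau$ one can find, with $K=X_{:\tau}$,
\begin{itemize}
\item a finite-dimensional representation $E$ of $\bt$,
\item a finite-dimensional invariant $C^{k+1}$ submanifold
$\cm\subset\tcb^*(K)\times E$, with projection $\kappa:\cm\to E$,
\item equivariant $C^k$ maps $\cc_j^\pm:\cm\to W_j$ and $\cc'_j:\cm\to W'_j$,
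\end{itemize}
with the following properties.

\emph{(i)} The map $\om\mapsto(\om|_K,0)$ identifies a neighbourhood of
$\Omega$ in $M_\hx$ with the set of points in $\kappa\inv(0)$ at which all
$\phi_j^{\pm t}(\cc_j^\pm)$ and $(\phi'_j)^t(\cc'_j)$ tend to $0$ as
$t\to\infty$.

\emph{(ii)} Let $q$ be any equivariant $C^k$ map from a neighbourhood $O$ of
$\Omega$ in $\tcb^*(K)\times E$ to $\cm$ which is the identity on
$O\cap\cm$, and let $G\Subset O\cap\cm$ be an invariant open neighbourhood of
$\Omega$ in $\cm$. Set $K'=X_{:\tau+1}$ and $\ell_j=2(T_j-\tau)$. There is an
invariant open neighbourhood $V\subset\tcb(K')$ of $\Omega|_{K'}$ such that
for large $\tmin$ the ungluing map
\[\ff(\om)=(q(\om|_K,0),\hol(\om))\]
is a homeomorphism from $\Ht=\{\om\in M_\hx^{(T)}:\om|_{K'}\in V\}$ onto the
set of $(m,z)\in G\times\ur$ at which, for all $j$,
\begin{equation}\label{eq:model}
\kappa_T=0,\qquad \cc^-_{j,T}=z_j\,\phi_j^{\ell_j}(\cc^+_{j,T}),\qquad
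\lim_{t\to\infty}(\phi'_j)^t(\cc'_{j,T})=0.
\end{equation}

\emph{(iii)} Here $\kappa_T,\cc^\pm_{j,T},\cc'_{j,T}$ are equivariant maps on
$G\times\ur$. Their differences from $\kappa,\cc_j^\pm,\cc'_j$ are
$O(e^{-2\lambda\tmin})$, together with all derivatives in $(T,m,z)$ of order
$\le k$. Derivatives involving $T_i$ are $O(e^{-2\lambda T_i})$.

\emph{(iv)} If the $\al'_j$ are non-degenerate and $\ff(\om)$ is a regular
solution of \eqref{eq:model}, then $\om$ is a regular monopole and $\ff$ is a
local $C^k$ diffeomorphism at $\om$ onto the solution set.

\emph{(v)} If $\om_n\in H^{(T(n))}$, $\tmin(n)\to\infty$, and
$q(\om_n|_K,0)\to\om\in\Omega$, then $\om_n\to\om$ in $\tcb(X_{:t})$ for
every $t$.
\end{thm}

\noindent\emph{Remarks.} 1. A map $q$ always exists, see
Subsection~\ref{ss:q}. In \cite{Fr2} this is shown when $\bt$ acts freely.

2. Since $V$ is a full neighbourhood, it also takes in monopoles with nearby
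limits. A compact family with varying limits is covered by finitely many
such sets. Broken gradient lines are included by adding copies of
$\R\times Y_j$ to $X$.

3. The estimate over a neck on which (iii) rests is false for every $\lambda$
above the spectral gap, see the end of the appendix.

4. Fr\o yshov also allows non-local perturbations $\mathfrak p$ along the
necks and ends, subject to an admissibility condition. Their purpose is to
achieve regularity, and we do not include them. His proof shows that, under
his hypotheses, they vanish outside a fixed compact set on the monopoles
concerned, which is the situation modelled by $\fo$.

\subsection{Monopoles over a neck}\label{ss:neck}

Fix one of the $3$--manifolds $Y$, with critical point $\al$ and base-point
$y$. Let $\fg$ consist of the imaginary functions on $Y$, required to vanish
at $y$ if $\al$ is reducible. Let $\ch$ be the $L^2_{9/2}$ completion of
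$\ker\ci_\al^*$, with the norm
\[|x|=\rho\inv\|(1+\sH^2)^{9/4}x\|_2,\]
where $\rho>0$ is small. Let $\pi^+,\pi^0,\pi^-$ be the spectral projections
of $\sH$, with images $\ch^+,W,\ch^-$. Write $B(\delta)$ for the open
$\delta$--ball in $\ch$, and $\cn(\delta)$ for the orbit of $\al+B(\delta)$
under null-homotopic gauge transformations. By the slice theorem,
$(u,x)\mapsto u(\al+x)$ is a diffeomorphism from $\exp\fg\times B(3)$ onto
the open set $\cn(3)$. A gauge transformation which is not null-homotopic
moves $\cn(3)$ off itself.

If $\beta$ is the $dt$--component of the connection, the monopole equations
over a band read $\dot S+\ci_S\beta+\nabla\cd(S)=0$. A monopole whose slices
lie in $\cn(3)$ can be put in the \emph{normal form}
$S_t=\al+x(t)$, $\beta(t)\in\fg$, by a gauge transformation which is unique
up to $\Gamma$. If $\al$ is reducible, the normal form has trivial holonomy
along the line over $y$.

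We have $\nabla\cd(\al+x)=\sH x+Q(x)$ with $Q$ pointwise quadratic. Let
$\Pi_x$ be the projection onto the slice along $\ci_{\al+x}\fg$; it is
bounded on $L^2_{7/2}$ and $L^2_{9/2}$ and analytic in $x$. In normal form
the equations become
\begin{equation}\label{eq:ode}
\dot x+\sH x=N(x):=-\Pi_xQ(x),
\end{equation}
with $\beta$ determined by $\ci_{\al+x}\beta=-(1-\Pi_x)Q(x)$. The map $N$
takes values in $\ch$, is analytic and $\Gamma$--equivariant, and vanishes to
second order at $0$. By a solution of \eqref{eq:ode} we mean a continuous
path in $\ch$ which solves it weakly; it is then $C^1$ into $L^2_{7/2}$.
An inhomogeneous term $f$ in the monopole equations adds $\Pi_xf$ to the
right hand side. Set $\cd_\al(x)=\cd(\al+x)-\cd(\al)$.

\begin{lemma}\label{lem:loj}
If $\rho$ is small there are $\nu,C>0$ such that every solution
$x:[0,\ell]\to B(3)$ of \eqref{eq:ode} satisfies
\[\|x(t)\|_2\le\|x(0)\|_2+
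C\left(|\cd_\al(x(0))|^\nu+|\cd_\al(x(\ell))|^\nu\right).\]
\end{lemma}

\begin{proof}
We recall Simon's argument. On the $L^2_1$ slice, the gradient $\mathsf g$ of
$\cd_\al$ is a polynomial map into $L^2$ with derivative $\sH$ at $0$. So
there is an analytic map $h$, with values orthogonal to $W$, such that
$(1-\pi^0)\mathsf g(c+h(c))=0$ for small $c\in W$. Define the \emph{reduced
function} $f(c)=\cd_\al(c+h(c))$. If $x=c+h(c)+x'$ is small and $x'\perp W$
then $\|x'\|_{L^2_1}\le C\|\mathsf g(x)\|_2$, hence
\[|\nabla f(c)|\le C\|\mathsf g(x)\|_2,\qquad
|\cd_\al(x)-f(c)|\le C\|\mathsf g(x)\|_2^2.\]
\L ojasiewicz's inequality $|f|^{1-\nu}\le C|\nabla f|$, valid near $0$ for
some $\nu\in(0,\frac12]$, now gives
$|\cd_\al|^{1-\nu}\le C\|\nabla\cd\|_2$.

Along a solution, $\frac d{dt}\cd_\al=-\|\nabla\cd\|_2^2$. Integrating
$\frac d{dt}|\cd_\al|^\nu$ over the intervals where $\cd_\al$ is positive and
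negative, we bound $\int\|\nabla\cd\|_2\,dt$ by the last term in the lemma.
Finally, $x$ is orthogonal to $\ci_{\al+x}\beta$, so
$\frac12\frac d{dt}\|x\|_2^2=-\langle x,\nabla\cd\rangle$.
\end{proof}

\begin{lemma}\label{lem:trap}
For every $\delta_1\in(0,1]$ there is a $\delta>0$ with the following
property. If a monopole over $[0,\ell]\times Y$, $\ell\ge2$, has
$S_t\in\cn(\delta)$ for $t\in[0,1]\cup[\ell-1,\ell]$, then
$S_t\in\cn(\delta_1)$ for all $t$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $\delta\to0$, which first leave
$\cn(\delta_1)$ at times $t_n\in[1,\ell_n-1]$. Their normal forms on
$[0,t_n]$ have $|x_n(t_n)|=\delta_1$. Since $\cd$ is monotone, it tends to
$\cd(\al)$ uniformly along these monopoles. By Lemma~\ref{lem:loj},
$x_n(t_n)\to0$ in $L^2$, hence in $L^2_4$.

A sequence of monopoles over $[-1,1]\times Y$ along which the drop of $\cd$
is bounded has a subsequence converging smoothly in the interior, modulo
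gauge (see \cite[Section~4]{Fr1}, \cite[Sections~5 and 29]{KM}). Apply this
around $t_n$. The gauge classes of $\al+x_n(t_n)$ then subconverge in
$L^2_{9/2}$, necessarily to that of $\al$. By the slice theorem
$|x_n(t_n)|\to0$ along the subsequence, a contradiction.
\end{proof}

Let $\chi:\R\to[0,1]$ be smooth, with $\chi=1$ on $[0,1]$ and $\chi=0$ on
$[2,\infty)$. Set $n(x)=\chi(|x|)N(x)$. Because of the factor $\rho\inv$ in
the norm, each derivative of $n$ is $O(\rho)$. For small $\rho$ we may
therefore apply Proposition~\ref{prop:bvp} to $\dot x+\sH x=n(x)$, and we use
its notation $w,\psi,\sv,v^\pm,\iota^\pm,\se_i$. (For the ends $Y'_j$ we
replace $\lambda$ by any positive number below their spectral gap.)

The map $(c,a)\mapsto(1-\pi^\mp)\iota^\pm(c,a)$ is $C^1$--close to the
identity. Hence each $x\in B(9)$ can be written uniquely as
\[x=\iota^\pm(\cc^\pm(x),\pi^\pm x)+g^\pm(x),\qquad
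\cc^\pm(x)\in W,\quad g^\pm(x)\in\ch^\mp.\]
The maps $\cc^\pm$ and $g^\pm-\pi^\mp$ depend only on $(1-\pi^\mp)x$. They
are $\Gamma$--equivariant and bounded in $C^{k+1}$, and
$|\cc^\pm(x)|\le2|x|$.

The \emph{centre flow} $\phi$ is the flow of the vector field
$\chi(8|c|)\sv(c)$. This field has $C^{k+1}$ norm $O(\rho)$. Given
$\epsilon>0$, Gronwall's inequality shows that for small $\rho$
\begin{equation}\label{eq:growth}
|D^i\phi^t(c)|\le Ce^{i\epsilon|t|},\qquad1\le i\le k,
\end{equation}
where $D$ differentiates in $(t,c)$. We now fix $\rho$.

For $x_0,x_1\in B(1)$ evaluate the errors $\se_0,\se_1$ at
$(\ell,c,a,b)=(\ell,\cc^+(x_0),\pi^+x_0,\pi^-x_1)$. Put
$\tilde x_i=x_i-\se_i$ and
\[\ce_\ell(x_0,x_1)=\left(g^+(\tilde x_0),\ g^-(\tilde x_1),\
\cc^-(\tilde x_1)-\phi^\ell\cc^+(\tilde x_0)\right).\]

\begin{prop}\label{prop:neck}
Given $\delta\in(0,\frac14]$, the following hold for sufficiently small
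$\delta'>0$, large $\ell$, and $x_0,x_1\in B(\delta')$.

\emph{(a)} There is a solution $[0,\ell]\to B(\frac14)$ of \eqref{eq:ode}
from $x_0$ to $x_1$ if and only if $\ce_\ell(x_0,x_1)=0$. In that case each
element of $\ker D\ce_\ell$ is the pair of end values of a solution of the
linearized equation.

\emph{(b)} There is a solution $\pm[0,\infty)\to B(\frac14)$ which starts at
$x_0$ and tends to $0$ if and only if $g^\pm(x_0)=0$ and
$\phi^{\pm t}\cc^\pm(x_0)\to0$ as $t\to\infty$.

These solutions are unique, lie in $B(\delta)$, and are the ones given by
Proposition~\ref{prop:bvp}.
\end{prop}

\begin{proof}
We first compare $\phi$ and $\psi$. If a segment of a $\psi$--orbit lies in
$\{|c|\le\frac12\}$ then the corresponding $w$ has $|w|\le1$, so it solves
\eqref{eq:ode}. By Lemma~\ref{lem:loj} the segment is uniformly small if its
end-points are small, whatever its length. An orbit of $\phi$ starting in
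$\{|c|<\frac14\}$ is a reparametrized piece of a $\psi$--orbit in that ball,
and the two vector fields agree where $|c|\le\frac18$. Thus, for small
$c,c'$, we have $\phi^\ell c=c'$ if and only if $\psi^\ell c=c'$ along a
segment in $\{|c|\le\frac12\}$, and this segment is then uniformly small.

Let $c,a,b$ be as above, and let $x=w+v^++v^-+\zeta$ be the solution in
Proposition~\ref{prop:bvp}(iii). It is the only solution of the cut-off
equation with $(1-\pi^-)x(0)=(1-\pi^-)x_0$ and $\pi^-x(\ell)=b$. Note that
$\cc^+(\tilde x_0)=c$ and $\pi^-\tilde x_1=b$. Therefore $x$ has end values
$x_0,x_1$ if and only if
\begin{equation}\label{eq:psi}
g^+(\tilde x_0)=0,\qquad g^-(\tilde x_1)=0,\qquad
\cc^-(\tilde x_1)=\psi^\ell c.
\end{equation}
If so, $c$, $\psi^\ell c$ and $\sup|x-w|$ are all
$O(\delta'+e^{-\lambda\ell})$.

A solution as in (a) must equal $x$. Then \eqref{eq:psi} holds and
$|w|\le\frac12$, so $\ce_\ell=0$. Conversely, $\ce_\ell=0$ implies
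\eqref{eq:psi} with $w$ uniformly small, so $x$ lies in $B(\delta)$ and
solves \eqref{eq:ode}. For fixed $(c,a,b)$, the map $\ce_\ell$ is a local
diffeomorphism in the remaining variables $\pi^-x_0$, $(1-\pi^-)x_1$. Hence
$\ker D\ce_\ell$ is the tangent space of $\ce_\ell\inv(0)$, and we can
differentiate $x$ along it.

Part (b) is proved in the same way. By Proposition~\ref{prop:bvp}(iv), a
bounded solution of the cut-off equation starts at $x_0$ precisely when
$g^\pm(x_0)=0$. It is then $w+v^\pm$, and $v^\pm\to0$.
\end{proof}

\subsection{The thickened moduli space}\label{ss:thick}

Choose $\delta\le\frac14$ by Lemma~\ref{lem:trap} with $\delta_1=\frac14$,
and then $\delta'<\delta/4$ by Proposition~\ref{prop:neck}, for all ends at
once. Take $\tau\ge2$ so large that the monopoles in $\Omega$ have
$S_t\in\cn(\delta')$ for $t\ge\tau-1$. This is possible near each point of
$\Omega$ by Lemma~\ref{lem:trap}, and on $\Omega$ by compactness.

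Let $\cu\subset\tcb(K)$ consist of the classes of configurations $S$ with all
boundary values in $\cn(\delta')$; we use only such representatives. Each
component of $K$ has a point of $\hx$ or an irreducible boundary value, so
$\cu\subset\tcb^*(K)$.

For each end we define a smooth map $R:\cu\to\ch$. Write the boundary value
as $u(\al+x)$ with $u\in\exp\fg$, and set $R=h\inv x$, where $h\in\Gamma$ is
as follows. At a reducible end $\pm Y_j$ it is the holonomy along
$\gamma_j^\pm$ up to $\partial K$. At a reducible end $Y'_j$ it is the
holonomy along a fixed path from a point of $\hx$ to the base-point. If the
component contains no point of $\hx$, we start this path at a point $y$ of an
irreducible boundary component instead, and multiply by the value $u(y)$
belonging to that boundary component. All paths are to be normal to
$\partial K$ in a collar. The resulting maps $R_j^\pm,R'_j$ are well defined
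on $\cu$. They are equivariant for homomorphisms $\bt\to\Gamma$, which also
specify the actions on $W_j,W'_j$ in the theorem. Consider
\[F=\left(\Theta,\ g^+R_j^+,\ g^-R_j^-,\ g^+R'_j\right),\qquad
\cc=\left(\cc^+R_j^+,\ \cc^-R_j^-,\ \cc^+R'_j\right).\]
Then $F$ is an equivariant $C^{k+1}$ section of a Hilbert bundle over $\cu$.
It vanishes on $\Omega|_K$ by Proposition~\ref{prop:neck}(b).

\begin{lemma}\label{lem:fred}
At each point of $\Omega|_K$ the following hold.

\emph{(a)} $DF$ is Fredholm, and its index does not depend on $k,\rho,\tau$.

\emph{(b)} The cokernel of $D(F,\cc)$ is spanned by elements $(f,0)$, where
$f$ is a smooth section of the target bundle of $\Theta$ with compact support
in $\mathrm{int}\,K$.
\end{lemma}

\begin{proof}
We use the Atiyah--Patodi--Singer theorem in the following form
\cite[Sections~2 and 3]{Kh}. Let $\Pi^-$ be the $L^2$ projection onto the
non-positive spectral subspace of the tangential operator of
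$d^+\oplus D_A$, acting on coclosed $1$--forms and spinors over $\partial K$.
Then $(d^+\oplus D_A,\Pi^-)$ is Fredholm on a closed complement of the exact
forms.

This complement maps to $T\cu$ by a Fredholm operator. Let $\pi$ denote
$\pi^-$ at the ends $Y_j,Y'_j$ and $\pi^+$ at the ends $-Y_j$. Modulo compact
operators, $D\Theta$ equals $d^+\oplus D_A$, and in a gauge with $u=h=1$ the
operator $DR$ equals restriction followed by $\Pi_0$. The projections
$\pi\Pi_0$ and $\Pi^-$ are pseudo-differential with the same principal
symbol. Hence $(D\Theta,\pi DR)$ is Fredholm, and its index is independent of
the choices by homotopy invariance.

Next, $(1-\pi)DR$ is compact on $\ker D\Theta$. Indeed, on a collar
$[\tau-1,\tau]\times Y_j$ an element of this kernel determines, boundedly, a
solution $\zeta$ of the linearization of \eqref{eq:ode}, and
\[\pi^+\zeta(\tau)=e^{-\sH}\pi^+\zeta(\tau-1)+
\int_0^1e^{-t\sH}\pi^+(DN\,\zeta)(\tau-t)\,dt.\]
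The first term and the integral over $[t_0,1]$ factor through the compact
operator $e^{-t_0\sH}\pi^+$, and the rest has norm $O(t_0)$. The other ends
are similar. Since $Dg^\pm-\pi^\mp$ factors through $1-\pi^\mp$, (a) follows.

The boundary components of $D(F,\cc)$ form a surjective operator. For (b) it
therefore suffices to consider $(f,0)$ with $f\in L^2_4$. Use a gauge which
is smooth near $\partial K$. On variations $s$ supported in a collar and
without $dt$--component, $D\Theta=\partial_t+L_t$ with $L_t$ tangential. By
the trace theorem we can choose such an $s\in L^2_5$ with
\[s=0,\qquad\partial_t^{i+1}s=\partial_t^i(f-L_ts)\quad(0\le i\le3)\]
on $\partial K$. Then $DR(s)=0$, and $f-D\Theta s$ lies in the closure of
$C_c^\infty(\mathrm{int}\,K)$. As the cokernel is finite-dimensional, this
proves (b).
\end{proof}

By (b), local slices and bump functions give finitely many smooth sections
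$\sigma$ of the target bundle of $\Theta$ over $\cu$ which span the cokernel
of $DF$ along $\Omega|_K$. As gauge equivariant maps they have compact
derivative, and their values are supported in a fixed compact subset of
$\mathrm{int}\,K$. Their Fej\'er means under the torus $\bt$ share these two
properties, converge uniformly on $\Omega|_K$, and lie in finite-dimensional
invariant spaces of sections.

Let $E$ be any finite-dimensional invariant space of such sections which
spans the cokernel of $DF$ along $\Omega|_K$. Set
\[\hat F(\xi,\sigma)=F(\xi)+(\sigma(\xi),0),\qquad
(\xi,\sigma)\in\cu\times E.\]
We let $\cm$ be an invariant open neighbourhood of $\Omega|_K\times\{0\}$ in
$\hat F\inv(0)$ on which $D\hat F$ is surjective and Fredholm. The maps
$\cc_j^\pm,\cc'_j$ are the components of $\cc$.

\subsection{Surjectivity}\label{ss:surj}

For $(\xi,z)\in\cu\times\ur$ evaluate the errors of the $j$'th neck at
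$\ell=\ell_j$ and $(x_0,x_1)=(R_j^+\xi,z_j\inv R_j^-\xi)$, and set
\[R^+_{j,T}=R_j^+\xi-\se_0,\qquad R^-_{j,T}=R_j^-\xi-z_j\se_1.\]
Define $\hat F_T(\xi,\sigma,z)$ and $\cc_T(\xi,z)$ like $\hat F$ and $\cc$,
with $R^\pm_{j,T}$ in place of $R_j^\pm$. They are equivariant, since
$u\in\bt$ multiplies $z_j$ by $u(o_j^-)u(o_j^+)\inv$.

\begin{lemma}\label{lem:ift}
There is an invariant open neighbourhood $\hat V\subset q\inv(G)$ of $G$ such
that, for large $\tmin$ and all $(m,z)\in G\times\ur$, the section
$\hat F_T(\cdot,z)$ has exactly one zero $\Upsilon_T(m,z)$ in
$\hat V\cap q\inv(m)$. This zero is regular, and in local coordinates
$\Upsilon_T(m,z)-m$ obeys the estimates in Theorem~\ref{thm:main}(iii).
\end{lemma}

\begin{proof}
In a local trivialization, $(q,\hat F)$ is a local diffeomorphism at each
point of $\overline G$. Cover $\overline G$ by finitely many product charts
$(m,f)=(q,\hat F)$, so small that the derivatives of $R$ of order $\le k$ are
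bounded in them. By Proposition~\ref{prop:bvp}(iii), $\hat F_T-f$ is a sum
over the necks, in which the $j$'th term is independent of $T_i$ for $i\ne j$
and is $O(e^{-2\lambda T_j})$ in $C^k$. The contraction principle gives a
unique zero $f(T,m,z)$ in each chart. It is regular, and implicit
differentiation gives the estimates.

Choose an invariant metric on $\cu\times E$ and a Lebesgue number $\delta_0$
of the cover along $\overline G$. Let $\hat V$ consist of those
$p\in q\inv(G)$ whose distance from $q(p)$ is less than $\delta_0$. For large
$\tmin$ the local solutions lie in $\hat V$, and they agree by uniqueness.
\end{proof}

By uniqueness $\Upsilon_T$ is equivariant. Let $\kappa_T$ be its
$E$--component, and let $\cc^\pm_{j,T},\cc'_{j,T}$ be the components of
$\cc_T$ evaluated on $(\Upsilon_T(m,z),z)$. This proves (iii).

With Section~\ref{sec:par} in mind, we treat all the equations
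$\Theta+\sigma=0$, $\sigma\in E$, at once. Let $V_\sigma\subset\tcb(K')$
consist of those $\xi$ which satisfy $(\xi|_K,\sigma)\in\hat V$ and have a
representative with $S_t\in\cn(\delta)$ for $\tau\le t\le\tau+1$ on every
end. Let $\Ht_\sigma$ be the moduli space of solutions of $\Theta+\sigma=0$
over $\xt$ which have limits $\al'_j$ and restrict into $V_\sigma$. On it set
$\ff(\om)=(q(\om|_K,\sigma),\hol(\om))$. Let $Z_{T,\sigma}$ be the solution
set of \eqref{eq:model} with $\kappa_T=\sigma$ in place of $\kappa_T=0$. The
theorem is the case $\sigma=0$, $V=V_0$.

Suppose $(m,z)\in Z_{T,\sigma}$, and write $\Upsilon_T(m,z)=([S],\sigma)$.
Identify the $j$'th neck of $\xt\setminus\mathrm{int}\,K$ with
$[0,\ell_j]\times Y_j$. Proposition~\ref{prop:neck} gives solutions $x_j$
over the necks and $x'_j\to0$ over the ends, all in $B(\delta)$, with
\begin{equation}\label{eq:match}
x_j(0)=R_j^+[S],\qquad z_jx_j(\ell_j)=R_j^-[S],\qquad x'_j(0)=R'_j[S].
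\end{equation}
We paste these to $S$. The gauge transformation $\exp\int_0^t\beta$ turns
each normal form into a $C^1$ monopole in temporal gauge. Next change $S$ by
a null-homotopic gauge transformation supported in a thin collar, with
prescribed boundary value and normal derivative. Its boundary value is
$h\inv u\inv$ at $Y_j$ and $Y'_j$, and
$z_j\inv h\inv u\inv\exp\int_0^{\ell_j}\beta$ at $-Y_j$. Its normal
derivative is chosen to remove the $dt$--component of $S$ on $\partial K$.

The pieces now form a locally Lipschitz solution over $\xt$ with holonomy
$z$. By elliptic regularity it is of class $L^2_5$ after a further
null-homotopic gauge transformation, supported in the collars, necks and
ends. Its class $\om$ lies in $\Ht_\sigma$, restricts to $[S]$, and has
$\ff(\om)=(m,z)$. The pasting is locally continuous into $L^p_{1,\rm loc}$,
$p>4$, so $\om$ depends continuously on $(m,z)$, again by elliptic
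regularity.

\subsection{Injectivity}

Let $\om\in\Ht_\sigma$ and $z=\hol(\om)$. By the definition of $\tcb(K')$,
the gauge transformation which brings the slices over $[\tau,\tau+1]$ into
$\cn(\delta)$ extends over $\xt$ and is null-homotopic on each $Y'_j$.
Therefore Lemma~\ref{lem:trap} applies to each neck and end separately. (This
is why no cohomological assumption is needed.) All slices outside $K$ thus
lie in $\cn(\frac14)$.

On each neck and end choose the gauge transformation $v$ to normal form whose
initial value is $h\inv u\inv$. At the far end of the $j$'th neck, $v$ equals
$z_j\inv h\inv u\inv$, with $h,u$ now belonging to $-Y_j$. In the reducible
case this holds because the normal form has trivial holonomy. So
\eqref{eq:match} is satisfied, and Proposition~\ref{prop:neck} gives
$\hat F_T(\om|_K,\sigma,z)=0$ together with the conditions on $\cc_T$. By
Lemma~\ref{lem:ift},
\[(\om|_K,\sigma)=\Upsilon_T(\ff(\om)),\qquad\ff(\om)\in Z_{T,\sigma}.\]

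Thus $\ff(\om)$ determines $\om|_K$ and $z$, and hence the normal forms. If
$\ff(\om_1)=\ff(\om_2)$, choose representatives which agree over $K$. The
corresponding $v_1,v_2$ agree on $\partial K$, so $v_2\inv v_1$ extends by
$1$ over $K$ to a gauge equivalence. This proves (ii).

The same cutting and pasting over $X$, with
Proposition~\ref{prop:neck}(b) on every end, proves (i). In the situation of
(v), $\om_n|_K\to\om|_K$ by Lemma~\ref{lem:ift}. Within bounded distance of
either end of a neck, $\zeta$ and one of $v^\pm$ tend to $0$ in
Proposition~\ref{prop:bvp}(iii). The other two terms converge, up to the
factor $z_j$, to the normal form of $\om$. The ends $Y'_j$ are simpler. This
proves (v).

It remains to prove (iv), which we do for any $\sigma$. Since $\Upsilon_T$
parametrizes the regular zero set of $\hat F_T$, the hypothesis says that
\[\mathcal S(\xi,z)=\left((\Theta+\sigma)(\xi),\
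\ce_{\ell_j}(R_j^+\xi,z_j\inv R_j^-\xi),\ g^+(R'_j\xi)\right)\]
has surjective derivative. The linearized equations over $\xt$ have closed
range in the usual spaces with small exponential weights. It therefore
suffices to solve them with a smooth, compactly supported right hand side
$f$.

By Proposition~\ref{prop:bvp}(iv) we can solve them over the necks and ends,
in normal form, by paths $\zeta_j$ and exponentially decaying paths
$\zeta'_j$. Choose $(s,\dot z)$ with
\[D\mathcal S(s,\dot z)=\left(f|_K,\
D\ce_{\ell_j}(\zeta_j(0),\zeta_j(\ell_j)),\ Dg^+\zeta'_j(0)\right).\]
The linearization of \eqref{eq:match} then fails only by elements of
$\ker D\ce_{\ell_j}$ and $\ker Dg^+$. We correct this by adding homogeneous
solutions to $\zeta_j$ and $\zeta'_j$, using Proposition~\ref{prop:neck}(a)
and derivatives of $v^+$. Pasting by infinitesimal gauge transformations, as
in Subsection~\ref{ss:surj}, gives the required solution. So $\om$ is
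regular.

Suppose $D\ff$ annihilates a tangent vector at $\om$. Then the variations of
$\om|_K$, $z$ and the normal forms vanish, these being $C^1$ functions of
$\ff(\om)$. Choose a representative of the vector which vanishes over $K$.
Elsewhere it is the infinitesimal gauge transformation given by the variation
of $v\inv$, which vanishes on $\partial K$. Hence the vector is zero. Thus
$\ff$ is locally a homeomorphism and an immersion between manifolds, so a
diffeomorphism. This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Existence of maps $q$}\label{ss:q}

\begin{prop}\label{prop:q}
A neighbourhood of $\Omega$ in $\cm$ embeds equivariantly in a
finite-dimensional orthogonal representation of $\bt$, and there is a map $q$
as in Theorem~\ref{thm:main}(ii).
\end{prop}

\begin{proof}
Smooth functions on $\cu\times E$ separate points and tangent vectors, so
finitely many of them embed a compact invariant neighbourhood of $\Omega$ in
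$\cm$. Their Fej\'er means converge in $C^1$ on that neighbourhood. We may
therefore take the functions from a finite-dimensional invariant space $L$.
Evaluation is a smooth equivariant map $\cu\times E\to L^*$ which restricts
to the desired embedding. Compose it with nearest-point projection onto the
embedded manifold, which is of class $C^k$.
\end{proof}

\section{Applications}

\subsection{Non-degenerate limits}

We first recover the conclusion of \cite[Subsection~2.1]{Fr2}, without its
cohomological assumption and with estimates.

\begin{cor}
Suppose all $\al_j,\al'_j$ are non-degenerate. Let $G_0\subset M_\hx$ be an
invariant open set whose closure $\Omega$ is compact and consists of regular
points. Let $q_0$ be a smooth equivariant map from a neighbourhood of
$\Omega|_{K_0}$ in some $\tcb^*(K_0)$ to $M_\hx$, with
$q_0(\om|_{K_0})=\om$ on $\Omega$. Then $K',V$ can be chosen so that, for
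large $\tmin$, the set
\[\{\om\in\Ht:q_0(\om|_{K_0})\in G_0\}\]
consists of regular monopoles and is mapped diffeomorphically onto
$G_0\times\ur$ by $\om\mapsto(q_0(\om|_{K_0}),\hol(\om))$. For large $\tmin$
this set is unchanged if $V$ is replaced by a smaller neighbourhood over a
larger compact set. Over $K$, the inverse image of $(\om_0,z)$ differs from
$\om_0$ by an error obeying the estimates in Theorem~\ref{thm:main}(iii).
\end{cor}

\begin{proof}
Let $f$ be smooth and supported in $\mathrm{int}\,K$. By regularity,
$D\Theta s=f$ has a decaying solution over $X$. On each end $s$ yields a
bounded solution of the linearization of \eqref{eq:ode}, which is a
derivative of $v^\pm$ by Proposition~\ref{prop:bvp}(iv). Hence
$DF(s|_K)=(f,0)$, and $DF$ is onto by Lemma~\ref{lem:fred}(b). So we may take
$E=0$. Then $\cm$ is an open subset of $M_\hx$, with the same differentiable
structure by the argument for (iv), and \eqref{eq:model} is vacuous.

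The map $h(\om)=q_0(\om|_{K_0})$ agrees with the identity to first order on
$\Omega$, so it is invertible near $\Omega$. Apply the theorem with
$q(\xi)=h\inv q_0(\xi|_{K_0})$. This lies in $G_0$ exactly when
$q_0(\xi|_{K_0})$ does, and the two then agree. The last two assertions
follow from (v) and Lemma~\ref{lem:ift}.
\end{proof}

\subsection{Which monopoles can be glued}

Let $\tmin(n)\to\infty$. We say that $(\om,z)\in\Omega\times\ur$ \emph{can be
glued} along $T(n)$ if there are monopoles $\om_n\in M_\hx^{(T(n))}$,
$n\gg0$, which converge to $\om$ in every $\tcb(X_{:t})$ and have
$\hol(\om_n)\to z$.

\begin{cor}
If $(\om,z)$ can be glued along $T(n)$ then there are $c_{j,n}\in W_j$ with
\[c_{j,n}\to\cc_j^+(\om),\qquad
z_j\phi_j^{\ell_j(n)}(c_{j,n})\to\cc_j^-(\om).\]
The converse holds if $(\kappa,\cc)$ is a submersion at $\om$.
\end{cor}

\begin{proof}
For the first statement take $c_{j,n}=\cc^+_{j,T(n)}(\ff(\om_n))$. For the
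converse, note that $(\kappa_T,\cc_T)(\cdot,z)$ converges in $C^1$ to a
submersion near $\om$. So there are $m_n\to\om$ at which its components take
the values $0$, $c_{j,n}$, $z_j\phi_j^{\ell_j(n)}(c_{j,n})$ and $\cc'_j(\om)$.
Now apply (ii) and (v).
\end{proof}

For example, suppose $r=1$, $W_1=\R$, and the centre flow is
$\dot c=-c^2+O(c^3)$. Monopoles with limit $\al_1$ on both ends have
$\cc^+\ge0\ge\cc^-$. The flow preserves the sign of $c$. In the submersive
case, such a monopole can therefore be glued exactly when $\cc^+\cc^-=0$.

\section{Parametrized moduli spaces}\label{sec:par}

\subsection{Statement of theorem}

In this section the limits $\al'_j$ on the unglued ends, if there are any,
are non-degenerate. The $\al_j$ remain arbitrary. We regard $\sigma\in E$ as
a perturbation parameter, and compare $\Ht_\sigma$ with the error-free model
\[Z^0_{T,\sigma}=\{(m,z)\in\cm\times\ur:\kappa(m)=\sigma,\ \
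\cc_j^-(m)=z_j\phi_j^{\ell_j}(\cc_j^+(m))\text{ for all }j\}.\]
Shrinking $\cm$, embed $\cm\times\ur$ in a Euclidean space by
Proposition~\ref{prop:q}. Fix an invariant open set $G_0$ with
$\Omega\subset G_0\Subset G$. We call $(T,\sigma)$ \emph{good} if
\begin{itemize}
\item $\Ht_\sigma$ consists of regular solutions,
\item for each $\om\in\Ht_\sigma$ there is a unique point
$\ff^0(\om)\in Z^0_{T,\sigma}$ nearest to $\ff(\om)$, at distance at most
$e^{-\lambda\tmin}$,
\item $Z=Z^0_{T,\sigma}\cap(G_0\times\ur)$ is a manifold, and $\ff^0$
restricts to a $C^1$ diffeomorphism $(\ff^0)\inv Z\to Z$.
\end{itemize}
Fix $\Lambda>1$, and let $\mathsf C$ be the cone
$\{T:\max_jT_j<\Lambda\tmin\}$. For a single neck this is no restriction.

\begin{thm}\label{thm:generic}
The data in Theorem~\ref{thm:main} can be chosen so that the following hold
for almost every $\sigma\in E$.

\emph{(i)} The set of $T\in\mathsf C$ such that $\tmin\ge t$ and $(T,\sigma)$
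is not good has measure $O(e^{-\lambda t/10})$. It contains no integer point
when $t$ is large.

\emph{(ii)} The unions $\bigcup_T\{T\}\times\ff(\Ht_\sigma)$ and
$\bigcup_T\{T\}\times Z^0_{T,\sigma}$ are manifolds near the region where
$T\in\mathsf C$, $m\in G_0$, and $\tmin$ is large. Nearest-point projection
from the first to the second is a $C^1$ diffeomorphism over the whole of this
region.

\emph{(iii)} Suppose that for each $j$ either $\al_j$ is Morse--Bott, or
$W_j=\R$, or $W_j=\mathbb C$ with $\Gamma=\U$ acting by multiplication. Then
$(T,\sigma)$ is good for all $T\in\mathsf C$ with $\tmin$ large.

If $\fo$ has no spinor component and no monopole in $\Omega$ is reducible on
any component of $X$, then $E$ can be taken to be a space of compactly
supported self-dual $2$--forms.
\end{thm}

\subsection{Discarding the errors}

Call a map $\Psi$ \emph{$\eta$--transverse} if $D\Psi$ has a right inverse of
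norm $\le\eta\inv$ wherever $|\Psi|<\eta$.

\begin{lemma}\label{lem:proj}
Let $N_0\Subset N_1\Subset N_2$ be relatively compact open subsets of a $C^3$
submanifold of Euclidean space. There is a $c_0>0$ with the following
property. Let $\eta\le1\le L$, and let $\Psi,\tilde\Psi:N_2\to\R^b$ be $C^2$
maps such that $\Psi$ is $\eta$--transverse, $\|D\Psi\|_{C^1}\le L$, and
$\|\tilde\Psi-\Psi\|_{C^1}\le\mu\le c_0\eta^2/L$. Then each zero of
$\tilde\Psi$ in $N_1$ is regular and has a unique nearest point in
$Z=\Psi\inv(0)$, at distance $\le\mu/\eta$. The resulting projection is a
$C^1$ diffeomorphism over $Z\cap N_0$.
\end{lemma}

\begin{proof}
At a zero of $\tilde\Psi$ we have $|\Psi|\le\mu$. Lifting the segment from
this value to $0$ by the right inverse of least norm, we reach $Z$ along a
path of length $\le\mu/\eta$.

For $p,p'\in Z$ near $N_1$, Taylor's formula bounds the distance of $p'-p$
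from $T_pZ$ by $CL\eta\inv|p'-p|^2$. Hence, for a small constant $c_1$, each
point $p+v$ with $v\perp T_pZ$ and $|v|<c_1\eta/L$ has $p$ as its unique
nearest point in $Z$. These points form a tubular neighbourhood with $C^1$
projection. Those lying in $N_2$ over a given $p$ form a disc. On this disc
$D\tilde\Psi$ is within $\eta/2$ of an isomorphism whose inverse has norm
$\le\eta\inv$. For $c_0\ll c_1$ the contraction principle shows that
$\tilde\Psi$ has exactly one zero on the disc, and that it is non-degenerate.
It is a $C^1$ function of $p$ which inverts the projection.
\end{proof}

We need the following case of Yomdin's theorem \cite[Theorem~1.1]{Yo}. Let
$h$ be a $C^k$ map from the unit ball in $\R^a$ to $\R^b$, and let
$d=\max(a-b,0)$. For $0<\eta<1$, the values of $h$ at points where $Dh$ has
no right inverse of norm $\le\eta\inv$ can be covered by
$C\eta^{1-b-(d+1)/k}$ balls of radius $\eta$. Here $C$ depends only on
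$a,b,k$ and a bound on the derivatives of $h$ of orders $1,\dots,k$.

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
The order of the choices matters. Set $n_0=\sum_j\dim W_j$ and
$d=\max(\mathrm{ind}\,DF+r_0-n_0,0)$. By Lemma~\ref{lem:fred}(a) these
numbers are known in advance. Take $k\ge2(d+r+1)$, and $\epsilon$ in
\eqref{eq:growth} so small that
\[2\epsilon\Lambda(n_0+r+2)\le\lambda/8.\]
Then fix $\rho$ and $\tau$. Finally, using Lemma~\ref{lem:fred}(b), choose
$E$ to span the cokernel of $D(F,\cc)$ along $\Omega|_K$, and shrink $\cm$ so
that $\cc$ is a submersion.

To see that $2$--forms suffice under the last hypothesis of the theorem,
consider a functional which annihilates the image of $D(F,\cc)$ and all
self-dual forms supported in $\mathrm{int}\,K$. On
$C_c^\infty(\mathrm{int}\,K)$ it is given by a distributional spinor
$\varphi$. Varying $\Phi$ gives $D_A^*\varphi=0$. Varying $A$ away from the
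holonomy paths shows that $\varphi=0$ where $\Phi\ne0$. By unique
continuation for the harmonic spinors $\Phi$ and $\varphi$ we get
$\varphi=0$. The functional therefore vanishes, by Lemma~\ref{lem:fred}(b).
Compactness of $\Omega$ now gives a finite-dimensional $E$.

Choose $G\Subset G_2\Subset O\cap\cm$, and extend $\Upsilon_T$ over $G_2$ by
Lemma~\ref{lem:ift}. On $N_2=G_2\times\ur$ set
\[c=(\cc_j^+)_j,\qquad c'=(z_j\inv\cc_j^-)_j,\qquad
\Psi=(\kappa-\sigma,\ c'-\phi_T(c)),\]
where $\phi_T=\prod_j\phi_j^{\ell_j}$. Define $\tilde\Psi$ in the same way
from $\kappa_T$ and $\cc^\pm_{j,T}$. For $T\in\mathsf C$ put
\[\sR=e^{2\epsilon\Lambda\tmin},\qquad\eta=e^{-\lambda\tmin/2}.\]
By \eqref{eq:growth} and Theorem~\ref{thm:main}(iii) we may take $L=C\sR^2$
and $\mu=C\sR^2e^{-2\lambda\tmin}$ in Lemma~\ref{lem:proj}. Since
$\sR^2\le e^{\lambda\tmin/8}$, we have $\mu L/\eta^2\to0$ and
$\mu/\eta=o(e^{-\lambda\tmin})$. Together with parts (ii) and (iv) of
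Theorem~\ref{thm:main}, which were proved for all $\sigma$, this shows that
$(T,\sigma)$ is good whenever $\tmin$ is large and $\Psi$ is
$\eta$--transverse.

We estimate the set of $\sigma$ for which $\eta$--transversality fails. Cover
$\overline N_2$ by finitely many charts $(u,c,c')$. In each, extend $\kappa$
to a compactly supported $C^k$ map, and put
\[h(u,c)=\kappa(u,c,\phi_T(c)).\]
Suppose that at some point $|\Psi|<\eta$ and $|(\theta,\theta')D\Psi|<\eta$
for a unit covector $(\theta,\theta')$. Then
\[\theta\,\partial_u\kappa,\qquad
\theta\,\partial_c\kappa-\theta'D\phi_T,\qquad
\theta\,\partial_{c'}\kappa+\theta'\]
are all $O(\eta)$. The last bound keeps $|\theta|$ away from zero. Replacing
$c'$ by $\phi_T(c)$ changes $\kappa$ and $D\kappa$ by $O(\eta)$. Hence
\[h-\sigma=O(\eta),\qquad\theta\,\partial_uh=O(\eta),\qquad
\theta\,\partial_ch=O(\sR\eta).\]

Now use $\sR c$ as a coordinate in place of $c$. By \eqref{eq:growth} the
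derivatives of $h$ of orders $1,\dots,k$ become uniformly bounded, and the
domain is covered by $O(\sR^{n_0})$ unit balls. Its dimension exceeds
$\dim E$ by at most $d$. The point $\sigma$ is within $O(\eta)$ of a value of
$h$ at which $\theta\,Dh=O(\eta)$. By Yomdin's theorem, such $\sigma$ form a
set of measure
\begin{equation}\label{eq:measure}
O(\sR^{n_0+r}\eta^{1-(d+r+1)/k})=O(e^{-\lambda\tmin/8}).
\end{equation}
We have allowed for $r$ further variables, to be used in a moment. Note that
the exponent does not involve $\dim E$, which was chosen after $\epsilon$.

The set of $(T,\sigma)$ where $\eta$--transversality fails is open. Multiply
\eqref{eq:measure} by $e^{\lambda\tmin/10}$ and integrate over $\mathsf C$.
The integral is finite, and Fubini's theorem gives the first part of (i).
Summing over integer points, the Borel--Cantelli lemma gives the second.

For (ii), treat $T$ as a variable ranging over a cube of side $3$ concentric
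with a unit lattice cube that meets $\mathsf C$. Keep $\sR$ and $\eta$
constant on the cube, and rescale $T$ along with $c$. The same argument
bounds by \eqref{eq:measure} the measure of those $\sigma$ for which $\Psi$
is not $\eta$--transverse as a function of $(T,m,z)$. By the Borel--Cantelli
lemma, almost every $\sigma$ is exceptional for only finitely many cubes. On
the others Lemma~\ref{lem:proj} applies, because Theorem~\ref{thm:main}(iii)
controls derivatives in $T$. The nearest-point projections agree on overlaps.

For (iii), note that the zeros of $\sv$ near $0$ correspond to the critical
points of the analytic reduced function $f$ of Lemma~\ref{lem:loj}. In the
Morse--Bott case $f$ is constant. In the other two cases it is a function of
$c\in\R$ or of $|c|^2$. For small $\rho$, therefore, either $\phi_j$ is
trivial, or $0$ is the only zero of $\sv$ with $|c|\le\frac14$. In the latter
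case $\sv$ has non-zero radial component for $0<|c|\le\frac14$, since $\cd$
would be constant along an orbit that merely rotates.

Consider the following four subspaces of $W_j\oplus W_j$: zero, the two
summands, and the diagonal. By Sard's theorem, for almost every $\sigma$ the
map $(\kappa,c,c')$ is transverse to $\{\sigma\}\times\prod_jL_j$ for every
choice of such subspaces $L_j$. Suppose that, for such a $\sigma$,
$\eta$--transversality fails along a sequence with $\tmin\to\infty$. After
passing to a subsequence, the points converge in $\overline N_2$, and the
normalizations of the covectors $(\theta,-\theta'D\phi_T,\theta')$ converge to
a unit covector annihilating the image of $D(\kappa,c,c')$. We claim that for
each $j$ the limit $(c_j,c'_j)$ lies in one of the four subspaces on which
the limiting covector vanishes. This contradicts transversality.

If $\phi_j$ is trivial, take the diagonal. Otherwise $|c|$ is monotone along
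orbits and compact annuli are crossed in bounded time, so $c_j=0$ or
$c'_j=0$. If both vanish, take the zero subspace. If $c_j\ne0$ then
$D\phi_j^{\ell_j}\to0$ along the sequence. Indeed, this derivative maps
$\sv(c)$ to $\sv(\phi_j^{\ell_j}c)$, and when $W_j=\mathbb C$ it maps $ic$ to
$i\phi_j^{\ell_j}c$. So we can take $W_j\oplus0$. The case $c'_j\ne0$ follows
by reversing time.
\end{proof}

\appendix

\section{A boundary value problem}

Let $\sH$ be a self-adjoint operator with compact resolvent on a Hilbert
space $\ch=\ch^+\oplus W\oplus\ch^-$, having no non-zero eigenvalue in
$[-\lambda,\lambda]$. Let $n:\ch\to\ch$ be smooth, zero at the origin and
outside $B(2)$, and of $C^{k+3}$ norm at most $\varrho$. We consider
continuous solutions of
\[\dot x+\sH x=n(x).\]
Parts (i) and (ii) below are standard centre manifold theory, see
\cite{VI,MMR}. We include the proof because (iii) needs the estimates on
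derivatives.

\begin{prop}\label{prop:bvp}
If $\varrho$ is sufficiently small then the following hold.

\emph{(i)} For $c\in W$ there is a unique bounded solution $w(t;c)$ on $\R$
with $\pi^0w(0;c)=c$. The map $\psi^t(c)=\pi^0w(t;c)$ is the flow of
$\sv(c)=\pi^0n(w(0;c))$, which vanishes for $|c|\ge2$. Both $\sv$ and
$w(0;c)-c$ are $O(\varrho)$ in $C^{k+1}$.

\emph{(ii)} For $c\in W$ and $a\in\ch^\pm$ of norm $<10$ there is a solution
$w(t;c)+v^\pm(t;c,a)$ on $\pm[0,\infty)$ with
$|v^\pm|\le C(|c|+|a|)e^{-\lambda|t|}$, whose initial value $\iota^\pm(c,a)$
has $\pi^\pm\iota^\pm=a$. The derivatives of $v^\pm$ in $(c,a)$ of order
$\le k+1$ are $O(e^{-\lambda|t|})$, and $\iota^\pm(c,a)-c-a$ is $O(\varrho)$
in $C^{k+1}$.

\emph{(iii)} For $\ell\ge1$ and $c\in W$, $a\in\ch^+$, $b\in\ch^-$ of norm
$<2$ there is a solution
\[x(t)=w(t;c)+v^+(t;c,a)+v^-(t-\ell;\psi^\ell c,b)+\zeta(t),
\qquad|\zeta|\le Ce^{-\lambda\ell},\]
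on $[0,\ell]$, of class $C^k$ in $(c,a,b)$, such that
\[x(0)=\iota^+(c,a)+\se_0,\qquad x(\ell)=\iota^-(\psi^\ell c,b)+\se_1,\]
where $\se_0\in\ch^-$ and $\pi^-\se_1=0$. The $\se_i$ and their derivatives
in $(\ell,c,a,b)$ of order $\le k$ are $O(e^{-\lambda\ell})$.

\emph{(iv)} A solution on $[0,\ell]$ is determined by $(1-\pi^-)x(0)$ and
$\pi^-x(\ell)$, and a bounded solution on $\pm[0,\infty)$ by
$(1-\pi^\mp)x(0)$. The same holds for the equation linearized along a
solution. The linearized equation with a continuous, compactly supported
right hand side has a solution on $[0,\ell]$, and an exponentially decaying
solution on $[0,\infty)$.

These constructions commute with the isometries that preserve $\sH$ and $n$.
\end{prop}

\begin{proof}
Choose $\lambda<\lambda_1<\lambda_2$ below the spectral gap, and
$\epsilon_1>0$ with $(2k+7)\epsilon_1\le\lambda_1-\lambda$. To obtain
derivatives in $\ell$ we introduce a parameter $\theta$ near $1$ and solve
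$\dot x+\theta\sH x=\theta n(x)$. This replaces $t$ by $\theta t$, so that
$\partial_\ell=\ell\inv\partial_\theta$ on the errors $\se_i$. Below, $D$
differentiates in $(\theta,c,a,b)$.

Let $Pf$ solve $\dot\zeta+\theta\sH\zeta=\theta f$ by variation of constants,
the three spectral components being integrated from the points in the table.
\[\begin{array}{c|c|ccc|c}
&\text{interval}&\pi^+&\pi^0&\pi^-&\text{weights }\nu\\\hline
P_1&\R&-\infty&0&\infty&[\epsilon_1,\lambda_1]\\
P_2&[0,\infty)&0&\infty&\infty&[-\lambda_1,-\lambda]\\
P_3&[0,\ell],\ \ell\le\infty&0&0&\ell&[\epsilon_1,\lambda_1]
\end{array}\]
For complex $\theta$ near $1$ and $\pm t\ge0$ we have
$\|e^{-\theta t\sH}\pi^\pm\|\le e^{-\lambda_2|t|}$. Hence each $P_i$ is
bounded in the norms $\|f\|_\nu=\sup e^{-\nu|t|}|f(t)|$, uniformly in $\ell$
and in the listed weights. By Cauchy's estimates, so are its derivatives in
$\theta$. Take $\varrho$ so small that $\varrho\|P_i\|\le\frac12$. The
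contraction principle then gives (iv).

We solve in turn
\begin{align*}
w&=c+P_1n(w),\\
v^+&=e^{-\theta t\sH}(a-\pi^+w(0))+P_2\big(n(w+v^+)-n(w)\big),\\
\zeta&=\zeta_0+P_3\big(n(u+\zeta)-n(u)+\Delta\big),
\end{align*}
with $v^-$ defined like $v^+$ by reversing time. In the last equation $v^-$
stands for $v^-(t-\ell;\pi^0w(\ell),b)$ as a function of $t\in[0,\ell]$, and
\begin{align*}
u&=w+v^++v^-,\\
\Delta&=n(u)-n(w+v^+)-n(w+v^-)+n(w)\\
&=\int_0^1\!\!\int_0^1n''(w+sv^++s'v^-)(v^+,v^-)\,ds\,ds',\\
\zeta_0&=-e^{-\theta t\sH}(1-\pi^-)v^-|_{t=0}
-e^{\theta(\ell-t)\sH}\pi^-v^+|_{t=\ell}.
\end{align*}
The three right hand sides are contractions for the weights $\epsilon_1$,
$-\lambda_1$ and $\epsilon_1$. The fixed points give solutions with the
stated boundary conditions, where $\se_0=(v^-+\zeta)|_{t=0}$ and
$\se_1=(v^++\zeta)|_{t=\ell}$. Uniqueness of $w$ gives the flow property.

We claim that
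\begin{align}
|D^iw|&\le Ce^{i\epsilon_1|t|}&&(1\le i\le k+2),\label{eq:dw}\\
|D^iv^+|&\le Ce^{(i\epsilon_1-\lambda_1)t}&&(0\le i\le k+1),\label{eq:dv}\\
\|D^i\zeta\|_{\epsilon_1}&\le Ce^{(2i\epsilon_1-\lambda_1)\ell}
&&(0\le i\le k).\label{eq:dz}
\end{align}
In each case we prove the bounds for the Picard iterates, to one order more,
by induction on $i$. The iterates converge uniformly in the parameters, so by
interpolation their derivatives converge to the stated order. When an
iteration is differentiated $i$ times, the term containing the $i$'th
derivative of the previous iterate contributes at most half its norm. It
suffices to bound the other terms.

For $w$, these contain products of lower derivatives of $w$ of total order
$\le i$, which gives \eqref{eq:dw}. For $v^+$, write
$n(w+v^+)-n(w)=\int_0^1n'(w+sv^+)v^+\,ds$. Each remaining term contains a
factor $D^{i'}v^+$ with $i'<i$, and further factors of total order
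$\le i-i'$. This gives \eqref{eq:dv}.

The chain rule now bounds $D^iv^-$ on $[0,\ell]$ by
$Ce^{2i\epsilon_1\ell-\lambda_1(\ell-t)}$, and $D^iu$ by
$Ce^{2i\epsilon_1\ell}$. Since $\Delta$ contains both $v^+$ and $v^-$ as
factors, $D^i\Delta$ and $D^i\zeta_0$ are
$O(e^{(2i\epsilon_1-\lambda_1)\ell})$. Every other remaining term in the
third equation contains a lower derivative of $\zeta$. Estimating that factor
in $\|\cdot\|_{\epsilon_1}$ and the others in the supremum norm gives
\eqref{eq:dz}.

By the choice of $\epsilon_1$, these estimates imply those in (ii) and (iii).
Finally, $w(0;c)-c$ and $\iota^\pm(c,a)-c-a$ consist of the integral terms
alone. Each of their derivatives contains a derivative of $n$ as a factor, so
is $O(\varrho)$.
\end{proof}

If $n'(0)=0$, as for the monopole equations, then at $c=a=b=0$ one has
$\partial_a\se_1=e^{-\ell\sH}|_{\ch^+}$ and
$\partial_b\se_0=e^{\ell\sH}|_{\ch^-}$. The rate in (iii) therefore cannot
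exceed the spectral gap.

\end{document}
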